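\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{MUT}{Mn\"ev's Universality Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

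\title{Deformations of projectivized toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the deformation spaces of projectivized toric vector bundles satisfy Murphy's law, already for bundles of rank three on a product of two toric surfaces. In particular, in every positive characteristic there are such sixfolds that do not lift to characteristic zero. This resolves a problem raised by Larson and Partida. For the tautological bundle of a realization of a connected matroid, we identify the deformation space of the projectivization with the realization space of the matroid. We also show that toric vector bundles of rank two, and toric vector bundles on surfaces, always lift.
\end{abstract}

\keywords{Toric vector bundle, lifting to characteristic zero, matroid}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective toric variety over a field of characteristic $p>0$. Being built from a fan, $X$ lifts to characteristic zero together with all of its line bundles. A toric vector bundle $\cE$ of higher rank is described by filtrations of a vector space \cite{Klyachko}, and the incidences among these filtrations can be peculiar to characteristic $p$. In fact, Payne \cite{Payne} proved that moduli spaces of toric vector bundles satisfy Murphy's law in the sense of Vakil \cite{Vakil}, and N\o dland \cite{Nodland} extended this to bundles on smooth projective toric varieties.

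These results concern deformations that preserve $X$ and the torus action. They do not decide whether the variety $\PP(\cE)$ lifts, since a deformation of $\PP(\cE)$ may have a nontoric base and no symmetry. Larson and Partida point out this difficulty in \cite[Section~1]{LP}. They prove cases of the standard conjecture of Hodge type for $\PP(\cE)$, with $\cE$ globally generated, and they expect that these cases cannot be obtained by lifting, but note that it is unclear how to check that $\PP(\cE)$ fails to lift. The aim of this paper is to settle this problem by determining all deformations of $\PP(\cE)$ for two classes of bundles.

In Section~\ref{sec:product} we attach a toric vector bundle on a product of two toric surfaces to any two collections of subspaces of a vector space. Our first main result, Theorem~\ref{thm:product}, identifies the deformation space of its projectivization, up to a smooth factor, with the incidence scheme of the subspaces. The point of the proof is that the subspaces and their intersections are spaces of sections of twists of $\cE$ without higher cohomology, so they survive in every deformation. It follows that every singularity type of finite type over $\ZZ$ occurs on the deformation space of a $\PP^2$-bundle over a toric fourfold. For instance, for every prime $p$ and every $m\geq 1$ there is such a sixfold that lifts modulo $p^m$ and no further, even if ramification is allowed.

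The motivating examples in \cite{LP} are the tautological bundles of matroids \cite{BEST}. Our second main result, Theorem~\ref{thm:taut}, shows that for a connected matroid the miniversal deformation space of the projectivized tautological bundle is exactly the germ of the realization space. This yields, in every positive characteristic, a rigid projectivized toric vector bundle with finitely many torus-fixed points that does not lift modulo $p^2$.

The use of point and line configurations to obstruct deformations is not new. It underlies \cite{Vakil} and \cite{Payne}, as well as the nonliftable blowups of projective space found by Achinger and Zdanowicz \cite{AZ}. Nonliftable rational varieties were also constructed by Liedtke and Satriano \cite{LS}.

In Section~\ref{sec:lift} we prove that a nonliftable example must have rank at least three and a base of dimension at least three. We end with some open questions.

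\section{Deformations of projective bundles}

Throughout, $k$ is an algebraically closed field. We let $\Lambda$ be the ring of Witt vectors of $k$ if the characteristic is positive, and $\Lambda=k$ otherwise. By an \emph{Artin ring} we mean an Artin local $\Lambda$-algebra $(A,\fm_A)$ with residue field $k$. Deformations are always flat. Our reference for toric varieties is \cite{Fulton}. A \emph{toric vector bundle} is a torus-equivariant vector bundle on a toric variety, and $\PP(\cE)$ parametrizes the rank one quotients of $\cE$.

Let $P$ be a smooth projective variety over $k$. A formal deformation of $P$ over a complete Noetherian local $\Lambda$-algebra $R$ with residue field $k$ gives a deformation $P_b$ for every local homomorphism $b\colon R\to A$ to an Artin ring. It is \emph{versal} if, for every surjection of Artin rings $\wt A\to A$, every lifting of $P_b$ to $\wt A$ is isomorphic, as a deformation of $P$, to $P_{\wt b}$ for some lifting $\wt b$ of $b$. It is \emph{miniversal} if moreover its Kodaira--Spencer map is injective. A miniversal deformation exists \cite{Schlessinger}, and we call its base the \emph{deformation ring} of $P$. The base of any versal deformation is a power series ring over the deformation ring. Two complete local $\Lambda$-algebras have the same \emph{singularity type} if they become isomorphic after adjoining finitely many power series variables to each.

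The next three statements are standard; compare \cite{CvS} and \cite{LS}.

\begin{lemma}\label{lem:basechange}
Let $\cF_A$ be a coherent sheaf on a scheme of finite type over an Artin ring $A$. Suppose that $\cF_A$ is flat over $A$ and that $H^1(\cF_A\otimes_A k)=0$. Then $H^0(\cF_A)$ is flat over $A$, and its formation commutes with passing to quotients of $A$.
\end{lemma}

\begin{proof}
By induction on length, $H^1(\cF_A\otimes_A N)=0$ for every finite $A$-module $N$. Hence $N\mapsto H^0(\cF_A\otimes_A N)$ is an exact functor. A free presentation of $N$ identifies it with $N\mapsto H^0(\cF_A)\otimes_A N$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $f\colon Y\to Z$ be a morphism of projective varieties such that $f_*\cO_Y=\cO_Z$ and $R^1f_*\cO_Y=0$. Every deformation $Y_A$ of $Y$ determines a deformation $Z_A$ of $Z$ and a morphism $Y_A\to Z_A$ extending $f$, compatibly with passing to quotients of $A$.
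\end{lemma}

\begin{proof}
Equip the topological space $Z$ with the sheaf of rings $f_*\cO_{Y_A}$, and apply Lemma~\ref{lem:basechange} to the preimages of the affine open subsets of $Z$.
\end{proof}

\begin{proposition}\label{prop:bundle}
Let $\cE$ be a vector bundle on a smooth projective variety $X$ with $H^2(X,\cO_X)=0$, and let $(X_A,\cE_A)$ be a deformation of $(X,\cE)$. If $\wt A\to A$ is a surjection of Artin rings, then every lifting $\wt P$ of $\PP(\cE_A)$ to $\wt A$ is isomorphic to $\PP(\wt\cE)$ for some lifting $(\wt X,\wt\cE)$ of $(X_A,\cE_A)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:push} gives a lifting $\wt X$ of $X_A$ and a morphism $\pi\colon\wt P\to\wt X$ extending the projection. Since $H^2(\PP(\cE),\cO)=0$, the line bundle $\cO(1)$ on $\PP(\cE_A)$ extends to a line bundle $L$ on $\wt P$. By Lemma~\ref{lem:basechange}, the sheaf $\wt\cE=\pi_*L$ is a flat lifting of $\cE_A$, so it is locally free. The map $\pi^*\wt\cE\to L$ is surjective by Nakayama's lemma. It defines a morphism $\wt P\to\PP(\wt\cE)$ of flat $\wt A$-schemes that is an isomorphism on the closed fiber, and hence an isomorphism.
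\end{proof}

\section{Bundles on a product of two surfaces}\label{sec:product}

Let $E=k^r$, and fix subspaces $U_1,\ldots,U_m$ and $V_1,\ldots,V_n$ of $E$. It is convenient to put $U_0=V_0=E$, and
\[
W_{ij}=U_i\cap V_j\qquad(0\leq i\leq m,\ 0\leq j\leq n).
\]
A \emph{deformation of the configuration} over an Artin ring $A$ consists of direct summands $U_{i,A}$ and $V_{j,A}$ of $A^r$ lifting $U_i$ and $V_j$, such that each $W_{ij,A}=U_{i,A}\cap V_{j,A}$ is a direct summand lifting $W_{ij}$. These deformations are the $A$-points, centered at the given configuration, of the \emph{incidence scheme}. This is the locally closed subscheme of a product of Grassmannians over $\Lambda$ on which all maps $U_i\to E/V_j$ have the prescribed constant ranks. We denote its completed local ring by $R_{U,V}$.

Choose a smooth projective toric surface $Y$ containing pairwise disjoint invariant $(-1)$-curves $B_1,\ldots,B_m$. For example, blow up $m$ fixed points on a smooth projective toric surface that has enough of them. Likewise, choose a smooth projective toric surface $Z$ with pairwise disjoint invariant $(-1)$-curves $C_1,\ldots,C_n$. We set $B_0=0$ and $C_0=0$, and on $X=Y\times Z$ we consider the divisors
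\[
D_i=B_i\times Z,\qquad F_j=Y\times C_j,\qquad D=\sum_iD_i,\qquad F=\sum_jF_j.
\]
The sheaf that we study is
\begin{equation}\label{eq:bundle}
\cE=\sum_{i=0}^m\sum_{j=0}^n W_{ij}\otimes\cO_X(D_i+F_j)\ \subseteq\ E\otimes\cO_X(D+F).
\end{equation}

Every point of $X$ has a neighborhood on which $D=D_i$ and $F=F_j$ for some $i,j\geq 0$. There, only the terms of \eqref{eq:bundle} indexed by $\{0,i\}\times\{0,j\}$ matter. Choose a basis of $W_{ij}$, extend it to bases of $U_i$ and of $V_j$, and extend the union to a basis of $E$. In this basis, $\cE$ is locally a direct sum of copies of
\begin{equation}\label{eq:local}
\cO_X,\qquad \cO_X(D_i),\qquad \cO_X(F_j),\qquad \cO_X(D_i+F_j).
\end{equation}
Thus $\cE$ is a toric vector bundle of rank $r$.

\begin{theorem}\label{thm:product}
The variety $\PP(\cE)$ has a versal deformation whose base is a power series ring over $R_{U,V}$. In particular, its deformation ring has the same singularity type as $R_{U,V}$.
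\end{theorem}

We first recover the configuration from $\cE$ without using the torus action.

\begin{lemma}\label{lem:sections}
For $0\leq i\leq m$ and $0\leq j\leq n$, we have
\[
H^0(X,\cE(-D_i-F_j))=W_{ij},
\]
and the higher cohomology of $\cE(-D_i-F_j)$ vanishes.
\end{lemma}

\begin{proof}
Put $\cB_0=\cO_Y$, and $\cB_a=\cO_{B_a}(B_a)\simeq\cO_{\PP^1}(-1)$ for $a\geq 1$. Define sheaves $\cC_b$ on $Z$ in the same way. Let $\cE_0=E\otimes\cO_X$, and let $\cE_1$ be the sum of the terms of \eqref{eq:bundle} in which at least one index is zero. The local description \eqref{eq:local} gives
\begin{align*}
\cE_1/\cE_0&=\bigoplus_{a\geq 1}U_a\otimes(\cB_a\boxtimes\cC_0)\ \oplus\ \bigoplus_{b\geq 1}V_b\otimes(\cB_0\boxtimes\cC_b),\\
\cE/\cE_1&=\bigoplus_{a,b\geq 1}W_{ab}\otimes(\cB_a\boxtimes\cC_b).
\end{align*}
So $\cE$ has a filtration with one quotient $W_{ab}\otimes(\cB_a\boxtimes\cC_b)$ for each pair $a,b\geq 0$.

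If $a=i$, then $\cB_a(-B_i)$ is $\cO_Y$ or $\cO_{B_i}$, so its cohomology is $k$, in degree zero. If $a\neq i$, then $\cB_a(-B_i)$ is either $\cO_{\PP^1}(-1)$ or the ideal sheaf of the smooth rational curve $B_i$, and all of its cohomology vanishes. The same holds for $\cC_b(-C_j)$. By the K\"unneth formula, after twisting by $\cO_X(-D_i-F_j)$ only the quotient with $(a,b)=(i,j)$ has any cohomology. This cohomology lies in degree zero and has dimension $\dim W_{ij}$. The lemma follows, since the elements of $W_{ij}$ are sections of $\cE(-D_i-F_j)$ by \eqref{eq:bundle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
We begin by constructing the family. The sheaf $\Omega^1_Y$ embeds in the trivial bundle of logarithmic forms, and $-K_Y$ is effective and nonzero. Hence $H^0(Y,\Omega_Y^1(K_Y))=0$, and $H^2(Y,T_Y)=0$ by Serre duality. The same is true for $Z$. Therefore the deformation rings $R_Y$ and $R_Z$ of the two surfaces are power series rings over $\Lambda$. Let
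\[
R=R_Y\,\widehat\otimes_\Lambda\, R_Z\,\widehat\otimes_\Lambda\, R_{U,V}.
\]

A local homomorphism $b\colon R\to A$ gives deformations $Y_A$ and $Z_A$ of the surfaces, and a deformation of the configuration. The normal bundle of a $(-1)$-curve has no cohomology, so each $B_i$ and each $C_j$ extends uniquely to a relative Cartier divisor. We keep the notation $D_i$ and $F_j$ for the resulting divisors on $X_A=Y_A\times_A Z_A$. Formula \eqref{eq:bundle}, with $W_{ij,A}$ in place of $W_{ij}$, defines a sheaf $\cE_b$ on $X_A$. The bases used in \eqref{eq:local} can be chosen over $A$ in the same way as over $k$. Hence $\cE_b$ is locally free, and its formation commutes with base change. The schemes $\PP(\cE_b)$ thus form a formal deformation of $\PP(\cE)$ over $R$.

To show that it is versal, let $\wt P$ be a lifting of $\PP(\cE_b)$ along a surjection $\wt A\to A$. By Proposition~\ref{prop:bundle}, we have $\wt P\simeq\PP(\wt\cE)$ for a lifting $(\wt X,\wt\cE)$ of $(X_A,\cE_b)$. Applying Lemma~\ref{lem:push} to the two projections of $X$, we obtain liftings $\wt Y$ and $\wt Z$ of $Y_A$ and $Z_A$, and a morphism $\wt X\to\wt Y\times_{\wt A}\wt Z$. This is an isomorphism, as it is one on the closed fiber. In particular, the divisors $D_i$ and $F_j$ extend to $\wt X$. By versality, $\wt Y$ and $\wt Z$ are induced by liftings of the restrictions of $b$ to $R_Y$ and $R_Z$.

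It remains to lift the configuration. Put
\[
\wt W_{ij}=H^0(\wt X,\wt\cE(-D_i-F_j)).
\]
By Lemmas~\ref{lem:basechange} and~\ref{lem:sections}, this is a free $\wt A$-module lifting $W_{ij}$, and its reduction to $A$ is $H^0(X_A,\cE_b(-D_i-F_j))$. The latter module contains $W_{ij,A}$, so it equals $W_{ij,A}$ by Nakayama's lemma. Lifting the standard basis of $W_{00,A}=A^r$, we identify $\wt W_{00}$ with $\wt A^r$. Each inclusion $\wt W_{ij}\subseteq\wt W_{00}$ remains injective modulo the maximal ideal, so $\wt W_{ij}$ is a direct summand. Moreover,
\[
\wt W_{ij}=\wt W_{i0}\cap\wt W_{0j},
\]
because the local equations of $D_i$ and $F_j$ form a regular sequence wherever these divisors meet. Therefore the modules $\wt W_{i0}$ and $\wt W_{0j}$ form a deformation of the configuration over $\wt A$ that lifts the given one. We have now defined a lifting $\wt b\colon R\to\wt A$ of $b$.

Finally, the evaluation map $\wt W_{00}\otimes\cO_{\wt X}\to\wt\cE$ is an isomorphism away from $D+F$, since this is true on the closed fiber. As $D+F$ is a Cartier divisor, we may view $\wt\cE$ as a sheaf of $\wt A^r$-valued functions with poles along $D+F$. By the definition of $\wt W_{ij}$, this sheaf contains $\wt W_{ij}\otimes\cO_{\wt X}(D_i+F_j)$ for all $i$ and $j$. Hence it contains $\cE_{\wt b}$. The inclusion $\cE_{\wt b}\to\wt\cE$ is a map of vector bundles that reduces to the identity of $\cE$, so it is an isomorphism. Thus $\wt P\simeq\PP(\cE_{\wt b})$.
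\end{proof}

We now take $r=3$, so that the subspaces are points and lines in $\PP^2$. The following classical configuration already gives nonliftable varieties.

\begin{example}\label{ex:points}
Suppose that $k$ has characteristic $p>0$. Let the $U_i$ be the $2p+3$ points
\begin{gather*}
a_s=(s:0:1),\qquad b_s=(s:1:1)\qquad(s\in\FF_p),\\
c=(1:0:0),\qquad c'=(0:1:0),\qquad c''=(1:1:0),
\end{gather*}
and let the $V_j$ be all lines through two of these points. Consider a deformation of this configuration over $A$. After applying an element of $\mathrm{PGL}_3(A)$, we may assume that $c$, $c'$, $a_0$ and $b_1$ keep the above coordinates. Over $A$, two points with distinct reductions lie on a unique line, and two lines with distinct reductions meet in a unique point. It follows that $c''=\overline{cc'}\cap\overline{a_0b_1}$ is still $(1:1:0)$. The relations
\[
a_s=\overline{b_sc'}\cap\overline{a_0c},\qquad b_{s+1}=\overline{a_sc''}\cap\overline{b_1c}
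\]
then show by induction that $a_s=(s:0:1)$ in $\PP^2(A)$ for the integers $s=1,\ldots,p$. Since $a_p=a_0$, we get $p=0$ in $A$.

By Theorem~\ref{thm:product}, the sixfold $\PP(\cE)$ lifts to no Artin ring in which $p\neq 0$. In particular, it does not lift modulo $p^2$, and it does not lift to characteristic zero, even formally or over a ramified base. Twisting $\cE$ by a sufficiently ample line bundle makes it globally generated and leaves $\PP(\cE)$ unchanged. So these sixfolds are among the varieties considered in \cite{LP}.
\end{example}

For the general case we use the scheme-theoretic form of Mn\"ev's theorem; see \cite[Th\'eor\`eme~I.14]{Lafforgue}, and also \cite{LV}. Given a loopless matroid $M$ of rank three on $\{1,\ldots,m\}$, its \emph{configuration scheme} is the subscheme of $(\PP^2_\ZZ)^m$ on which the determinant of three points is invertible if they are indexed by a basis of $M$, and zero otherwise.

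\begin{MUT}
For every affine scheme $S$ of finite type over $\ZZ$, there is a matroid of rank three such that $\mathrm{PGL}_3$ acts freely on its configuration scheme, with quotient isomorphic to an open subscheme of some $S\times\mathbf A^N$ that surjects onto $S$.
\end{MUT}

\begin{corollary}\label{cor:murphy}
Let $S$ be a scheme of finite type over $\ZZ$, and let $s\in S(k)$. There is a toric vector bundle $\cE$ of rank three on a product of two smooth projective toric surfaces such that the deformation ring of $\PP(\cE)$ has the same singularity type as the completed local ring of $S_\Lambda$ at $s$.
\end{corollary}

\begin{proof}
We may assume that $S$ is affine. Choose a matroid as in Mn\"ev's theorem. Its configuration scheme is smooth and surjective over $S$, so it has a $k$-point $(U_1,\ldots,U_m)$ over $s$. Let the $V_j$ be all lines through two distinct points among the $U_i$. In a deformation, each line is determined by two of its points, and a third point lies on it exactly when the corresponding determinant vanishes. Hence $R_{U,V}$ is the completed local ring of the configuration scheme over $\Lambda$, and we conclude by Theorem~\ref{thm:product}.
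\end{proof}

\begin{example}
Let $k$ have characteristic $p$, and take $S=\Spec\ZZ/p^m$ in the corollary. Up to power series variables, the deformation ring of $\PP(\cE)$ is then $\Lambda/p^m$. Therefore $\PP(\cE)$ lifts to an Artin ring $A$ if and only if $p^m=0$ in $A$.
\end{example}

\begin{remark}\label{rem:larger}
There are nonliftable examples of every rank $r\geq 3$ over toric varieties of every dimension at least four. To increase the rank, regard the configuration in Example~\ref{ex:points} as lying in $k^3\subseteq k^r$, and add $k^3$ to the list of the $V_j$. The points in any deformation then remain in a plane, so the same argument applies. To increase the dimension, pull back $\cE$ to $X\times\PP^a$. By Lemma~\ref{lem:push}, a lifting of $\PP(\cE)\times\PP^a$ gives a lifting of $\PP(\cE)$.
\end{remark}

\section{Tautological bundles of matroids}\label{sec:taut}

In this section $T=\Gm^n/\Gm$, and $X=X_n$ is the \emph{permutohedral variety}. This is the smooth projective toric variety whose rays are spanned by the vectors $e_I=\sum_{i\in I}e_i$, for the nonempty proper subsets $I$ of $\{1,\ldots,n\}$, and whose cones correspond to chains of subsets. We write $D_I$ for the divisor corresponding to $e_I$, and $t^I=\prod_{i\in I}t_i$.

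Let $v_1,\ldots,v_n$ span a $k$-vector space $E$ of dimension $r$, where $2\leq r<n$, and let $K$ be the kernel of $k^n\to E$. We assume that the matroid $M$ of these vectors is connected. In particular, no $v_i$ is zero, and no coordinate vanishes identically on $K$. Let $G$ be the Grassmannian over $\Lambda$ of rank $r$ quotients of $\Lambda^n$, on which $T$ acts by $K\mapsto tK$. Its Pl\"ucker coordinates $p_B$ are indexed by the $r$-element subsets $B$, and $t$ multiplies $p_B$ by $(t^B)^{-1}$. We denote by $G_M\subseteq G$ the locally closed subscheme on which $p_B$ is invertible if $B$ is a basis of $M$, and zero otherwise. Since $M$ is connected, $T$ acts freely on $G_M$. The quotient $G_M/T$ is the \emph{realization space} of $M$.

For a maximal cone $\sigma$, the greedy algorithm gives a basis $B_\sigma$ of $M$ that has maximal weight for every weight vector in $\sigma$. Thus $t^{B_\sigma}/t^B$ is regular on the affine chart $X_\sigma$ for every basis $B$. It follows that, for $q\in G_M(A)$, the orbit map $t\mapsto tq$ extends to an equivariant morphism
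\[
h_q\colon X_A\to G_A,
\]
which takes $X_\sigma$ to the chart $p_{B_\sigma}\neq 0$. Here $X_A$ is the toric scheme over $A$ with the same fan as $X$. Let $\cE_q$ be the pullback of the universal quotient by $h_q$. For the $k$-point $[K]$ we drop the subscript, and obtain an exact sequence
\begin{equation}\label{eq:taut}
0\to\cK\to\cO_X^{\oplus n}\to\cE\to 0.
\end{equation}
Up to the automorphism $t\mapsto t^{-1}$ of $X$, these are the tautological bundles of \cite{BEST}. They become toric vector bundles once we choose a splitting of $\Gm^n\to T$.

\begin{theorem}\label{thm:taut}
The deformation ring of $\PP(\cE)$ is the completed local ring of the realization space $G_M/T$ at $[K]$.
\end{theorem}

The proof uses three cohomological computations. The first is the well-known rigidity of the permutohedral variety.

\begin{lemma}\label{lem:rigid}
We have $H^0(X,T_X)=\operatorname{Lie}T$ and $H^1(X,T_X)=0$.
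\end{lemma}

\begin{proof}
In view of the exact sequence
\[
0\to\operatorname{Lie}T\otimes\cO_X\to T_X\to\bigoplus_I\cO_{D_I}(D_I)\to 0,
\]
it suffices to show that $\cO_{D_I}(D_I)$ has no cohomology. Choose $i\in I$ and $j\notin I$. The divisor of $t_i/t_j$ shows that
\[
-D_I|_{D_I}\ \sim\ \sum_{i\in J\subsetneq I}D_J|_{D_I}+\sum_{J\supsetneq I,\ j\notin J}D_J|_{D_I}.
\]
Now $D_I\simeq X_{|I|}\times X_{n-|I|}$, and the two sums are the pullbacks of the hyperplane classes under a birational toric morphism to $\PP^{|I|-1}\times\PP^{n-|I|-1}$. This morphism is given by the coordinates $t_a$ for $a\in I$, and $t_a^{-1}$ for $a\notin I$. So $\cO_{D_I}(D_I)$ has the same cohomology as $\cO(-1,-1)$. This vanishes, since $n\geq 3$ and hence one of the factors has positive dimension.
\end{proof}

The second computation is a special case of results of Eur \cite{Eur}, whose inductive argument we follow.

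\begin{lemma}\label{lem:eur}
The map $k^n\to H^0(X,\cE)$ is surjective, and $H^1(X,\cE)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:taut}, it is enough to show that $\cK$ has no higher cohomology. The subbundle $\cK$ is defined for every subspace $K\subseteq k^n$, and we prove the vanishing in this generality by induction on $n$. For $n=1$ the variety $X_n$ is a point.

Let $f\colon X_n\to X_{n-1}$ be the morphism that forgets $t_n$. It is flat, and its fibers are chains of smooth rational curves \cite{LM}. The bundle $\cK^\vee$ is globally generated. It has degree at most one on the fibers, since the Pl\"ucker coordinates have degree at most one in $t_n^{-1}$. Therefore, on a given fiber $C$, the bundle $\cK$ is trivial on all components except possibly one, where it is the sum of $\cO(-1)$ and a trivial bundle. Removing an end component on which $\cK$ is trivial does not change the cohomology, so $H^1(C,\cK|_C)=0$.

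Hence $R^1f_*\cK=0$, and by cohomology and base change $f_*\cK$ is a subbundle of $\cO_{X_{n-1}}^{\oplus n}$. Its fiber over a point $t'$ of the torus is
\[
\bigcap_{t_n\in k^*}(t',t_n)K=t'(K\cap k^{n-1})\oplus(K\cap ke_n).
\]
So $f_*\cK$ is the sum of the subbundle attached to $K\cap k^{n-1}$ and a trivial bundle, and we conclude by induction.
\end{proof}

The space $\Hom(\cK,\cE)=H^0(X,h^*T_G)$ parametrizes the first order deformations of $h$, and $T$ acts on it. Every $n\times n$ matrix gives an element of this space, through \eqref{eq:taut}. Let $\xi_{ij}$ be the element given by the matrix that takes $x$ to $x_je_i$.

\begin{lemma}\label{lem:weights}
The elements $\xi_{ij}$ with $i\neq j$ form a basis for the sum of the nontrivial $T$-isotypical components of $\Hom(\cK,\cE)$.
\end{lemma}

\begin{proof}
Over the torus, a nonzero isotypical element has the form
\[
t\longmapsto\chi^u(t)\cdot t\varphi t^{-1}\ \in\ \Hom(tK,k^n/tK),
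\]
where $\varphi\colon K\to E$ is a nonzero linear map, and $u\in\ZZ^n$ has coordinate sum zero.

Given $I$, we restrict this element to the one-parameter subgroup $\lambda(z)$ corresponding to $e_I$, and use its regularity at $z=0$. Put $K_I=K\cap k^I$, let $E_I$ be the span of the $v_i$ with $i\in I$, and write $u(I)=\sum_{i\in I}u_i$. After translation by $\lambda(z)^{-1}$, the completed stalks of $\lambda^*\cK$ and $\lambda^*\cE$ at zero become
\[
z^{-1}K_I+K[[z]]\qquad\text{and}\qquad z^{-1}E_I+E[[z]],
\]
and $z^{u(I)}\varphi$ must map the first into the second. It follows that $u(I)\geq -1$, and that $u(I)=-1$ forces $\varphi(K_I)=0$ and $\varphi(K)\subseteq E_I$.

Suppose that $u\neq 0$. Taking $I=\{i\mid u_i<0\}$, we see that $u=e_j-e_i$ for some $i\neq j$. For $I=\{i\}$ we get $\varphi(K)\subseteq kv_i$. For $I$ the complement of $\{j\}$, we get that $\varphi$ vanishes wherever $x_j$ does. Hence $\varphi$ is a multiple of $x\mapsto x_jv_i$, and our element is a multiple of $\xi_{ij}$. Finally, the $\xi_{ij}$ are nonzero because $M$ is connected, and they have distinct nontrivial weights.
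\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taut}]
We first check that the equivariant deformations $g\colon X_A\to G_A$ of $h$ are exactly the morphisms $h_q$, with $q\in G_M(A)$ lifting $[K]$. Given $g$, let $q=g(1)$, and let $B$ be an $r$-element set that is not a basis. Choose a maximal cone $\sigma$ containing $e_B$. The function $g^*(p_B/p_{B_\sigma})$ is regular on $X_\sigma\times\Spec A$, and on the torus it equals
\[
\frac{p_B(q)}{p_{B_\sigma}(q)}\cdot\frac{t^{B_\sigma}}{t^B}.
\]
The monomial has order $|B_\sigma\cap B|-r<0$ along $D_B$, so $p_B(q)=0$. Thus $q\in G_M(A)$. Since $g$ and $h_q$ agree on the torus, which is schematically dense, they are equal.

Next we show that every deformation of $h$ can be made equivariant by a change of coordinates. Let $H$ be the scheme over $\Lambda$ parametrizing morphisms from $X$ to $G$. The torus acts on $H$ by conjugation and fixes $h$, so the quotients of $\widehat\cO_{H,h}$ by powers of the maximal ideal are graded by the characters of $T$. By Lemma~\ref{lem:weights}, we can choose topological generators of this ring over $\Lambda$, lying in the maximal ideal, that consist of elements of degree zero and of homogeneous elements $f_{ij}$ dual to the $\xi_{ij}$, for $i\neq j$. A deformation $g$ of $h$ is then equivariant if and only if $f_{ij}(g)=0$ for all $i\neq j$.

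Given any deformation $g$ over $A$, consider the equations
\begin{equation}\label{eq:slice}
f_{ij}(\gamma\circ g)=0\qquad(i\neq j),
\end{equation}
where the unknown $\gamma\in\mathrm{GL}_n(A)$ has ones on the diagonal and entries in $\fm_A$ elsewhere. The Jacobian matrix of these equations is the identity modulo $\fm_A$. By Hensel's lemma they have a unique solution.

We can now prove that the family $\PP(\cE_q)$ over the completion of $G_M$ at $[K]$ is versal. Let $\wt P$ be a lifting of $\PP(\cE_q)$ along a surjection $\wt A\to A$. By Proposition~\ref{prop:bundle} and Lemma~\ref{lem:rigid}, we have $\wt P\simeq\PP(\wt\cE)$ for a lifting $\wt\cE$ of $\cE_q$ to $X_{\wt A}$. By Lemmas~\ref{lem:basechange} and~\ref{lem:eur}, the $n$ sections generating $\cE_q$ lift to $\wt\cE$. They define a morphism $g\colon X_{\wt A}\to G_{\wt A}$ that lifts $h_q$ and pulls back the universal quotient to $\wt\cE$. Let $\gamma$ be the solution of \eqref{eq:slice} for $g$. Since $h_q$ is equivariant, uniqueness shows that $\gamma$ reduces to the identity over $A$. Therefore $\gamma\circ g=h_{\wt q}$ for a lifting $\wt q\in G_M(\wt A)$ of $q$, and $\wt\cE\simeq\cE_{\wt q}$. This proves versality.

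The family is constant along $T$-orbits, so its restriction to a formal slice for the free action of $T$ is still versal. It remains to show that the kernel of the Kodaira--Spencer map is tangent to the orbit. If $\pi\colon\PP(\cE)\to X$ is the projection, then the higher direct images of $T_{\PP(\cE)}$ vanish, and we have an exact sequence
\[
0\to\mathcal{E}nd(\cE)/\cO_X\to\pi_*T_{\PP(\cE)}\to T_X\to 0.
\]
By Lemma~\ref{lem:rigid}, we have $H^1(X,T_X)=0$, and all vector fields on $X$ come from $T$, so they lift to $\PP(\cE)$. As $\cO_X$ has no higher cohomology, it follows that
\[
H^1(\PP(\cE),T_{\PP(\cE)})\simeq\Ext^1(\cE,\cE).
\]
By the first paragraph of the proof, the tangent space of $G_M$ at $[K]$ is $\Hom(\cK,\cE)^T$. The Kodaira--Spencer map is the restriction to this space of the connecting homomorphism $\Hom(\cK,\cE)\to\Ext^1(\cE,\cE)$ of \eqref{eq:taut}. By Lemma~\ref{lem:eur}, the kernel of this homomorphism consists of the elements given by $n\times n$ matrices. The invariant ones are given by diagonal matrices, and these are tangent to the orbit.
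\end{proof}

\begin{example}
In characteristic $p$, let $v_1,\ldots,v_n$ represent the $2p+3$ points of Example~\ref{ex:points}. Their matroid is connected, since it has no loops and contains four points in general position. The computation in that example shows that the completed local ring of the realization space is $k$. Hence $\PP(\cE)$ is a rigid smooth projective variety of dimension $2p+4$ that lifts to no Artin ring in which $p\neq 0$. The weights of $\cE$ at the fixed point of $X_\sigma$ are indexed by $B_\sigma$ and are distinct, so $T$ has finitely many fixed points on $\PP(\cE)$. For $p=2$ the matroid is the Fano plane.
\end{example}

\section{Toric vector bundles that lift}\label{sec:lift}

In this section $k$ has characteristic $p>0$. We show that the rank in Corollary~\ref{cor:murphy} cannot be lowered, and that the base cannot be a surface.

\begin{proposition}\label{prop:lift}
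Let $\cE$ be a toric vector bundle of rank $r$ on a smooth projective toric variety $X$. If $r\leq 2$ or $\dim X\leq 2$, then $\cE$ lifts to a toric vector bundle on $X_\Lambda$. In particular, $\PP(\cE)$ lifts to $\Lambda$.
\end{proposition}

\begin{proof}
By \cite{Klyachko}, the bundle $\cE$ is given by decreasing filtrations $E^\rho(i)$ of $k^r$, one for each ray $\rho$, such that the filtrations for the rays of any cone have a common adapted basis. It is enough to lift these to filtrations $E^\rho_\Lambda(i)$ of $\Lambda^r$ by direct summands with the same property. Indeed, if $v_\rho$ is the primitive generator of $\rho$, then the modules
\[
\bigoplus_u\Big(\bigcap_{\rho\subseteq\sigma}E^\rho_\Lambda(\langle u,v_\rho\rangle)\Big)\otimes\chi^{-u}
\]
are free on the affine charts of $X_\Lambda$, and they glue to a lifting of $\cE$.

There is nothing to prove if $r=1$. If $r=2$, choose one lifting of each line that occurs in the filtrations. At most two distinct lines occur for the rays of a cone, and the liftings of two distinct lines give a basis of $\Lambda^2$.

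Suppose now that $\dim X\leq 2$. Call two complete flags of direct summands of $\Lambda^r$ \emph{compatible} if they have a common adapted basis. Let $F$ and $G$ be compatible, with the basis $e_1,\ldots,e_r$ ordered according to $F$. The quotient $G_{i+1}/G_{i-1}$ has a basis $e_a,e_b$ with $a<b$, and we call $\Lambda e_a$ the line \emph{distinguished} by $F$. We use the same term for flags over $k$. Suppose that $G'$ differs from $G$ only in position $i$. We claim that $G'$ is compatible with $F$ if the line $G'_i/G_{i-1}$ either is the distinguished line or differs from it modulo $p$. The first case is clear. In the second case the line is spanned by some $e_b+ce_a$, and we may replace $e_b$ by this vector.

List the rays in cyclic order, and refine their filtrations to complete flags $F^0,F^1,\ldots,F^s=F^0$ in $k^r$. The flags $F^j$ and $F^{j+1}$ have a common adapted basis, and so they differ by a permutation. A reduced word for this permutation gives a sequence of flags from $F^j$ to $F^{j+1}$. Each step changes one position, and the new line is never the one distinguished by $F^j$. Concatenate these sequences.

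Lift $F^0$ arbitrarily, and lift the subsequent flags one step at a time, changing the same position as over $k$. If the new line over $k$ is the one distinguished by $F^0$, use the line distinguished by the lifting of $F^0$. Otherwise use any lifting. By the claim, all lifted flags are compatible with the first. The last one is congruent to the first modulo $p$, so the two are equal. Applying the claim to the lifting of $F^j$, we see that it is compatible with all the following flags up to the lifting of $F^{j+1}$. This gives the required filtrations.
\end{proof}

\section{Open questions}

Together, Remark~\ref{rem:larger} and Proposition~\ref{prop:lift} determine the ranks in which nonliftable projectivizations exist, for every dimension of the base other than three. In particular, the least dimension of a nonliftable $\PP(\cE)$ is five or six, and its value depends on the following case.

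\begin{question}
Does $\PP(\cE)$ lift to characteristic zero for every toric vector bundle $\cE$ of rank three on a smooth projective toric threefold?
\end{question}

Theorems~\ref{thm:product} and~\ref{thm:taut} are local statements. They do not rule out a chain of specializations and generizations that joins one of our examples to a liftable variety.

\begin{question}
Is there a projectivized toric vector bundle that is not a fiber of any smooth projective family over a connected base having a point of characteristic zero?
\end{question}

Smooth Fano varieties have unobstructed deformations in characteristic zero, so Corollary~\ref{cor:murphy} has no analogue for them. This leaves room for failure of lifting.

\begin{question}
If $\cE$ is a toric vector bundle in positive characteristic and $\PP(\cE)$ is a smooth Fano variety, must $\PP(\cE)$ lift to characteristic zero?
\end{question}

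\end{document}
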